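# Black hole excision with a self-trapping boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an equation of motion for the inner boundary used in black hole excision with matching. Without symmetry or smallness assumptions, the null energy condition keeps this boundary smooth, trapped and spacelike wherever the null coordinates are regular. For sufficient gain it lasts as long as any smooth trapped boundary with the same initial slice. Near a stable horizon its safety margins hold for all time and survive errors in the metric. In contrast, the algebraic boundary originally proposed for this purpose can fail to exist even in the Schwarzschild spacetime.

## I. INTRODUCTION

Excision removes the singular interior of a black hole from a computation, following a suggestion of Unruh [1]. The boundary of the excised region has to meet three demands. It must stay inside the black hole, no signal may cross it into the computational domain, and it must remain a regular surface. These demands are independent. In particular, a sequence of trapped surfaces can sweep out a timelike tube, on which boundary data would be needed.

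Gómez, Marsa and Winicour [2] proposed to end the Cauchy evolution on a world tube outside the hole and to match it to a characteristic evolution on ingoing null hypersurfaces. They demonstrated the method numerically in spherical symmetry. For the general case they offered two ways to end the null hypersurfaces. Strategy (I) solves an elliptic equation for a marginally trapped slice. Strategy (II) uses the "Q-boundary", the largest slice of constant Bondi radius with nonpositive outward expansion. They left open whether (II) is viable in an asymmetric spacetime.

Both strategies were later implemented in three dimensions [3]. Ingoing evolutions have also been matched directly to outgoing ones [4], most recently in nonlinear simulations without symmetry, with the inner boundary at a prescribed radius [5]. Spectral Cauchy codes find the apparent horizon repeatedly and steer the boundary with tuned feedback controls [6]. The success of these methods is established by computation.

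The available theorems leave a gap. A strictly stable marginally trapped surface can be continued for a short time [7], but it can lose stability, and horizons can jump [8]. Longer continuation is known in special regimes of collapse [9]. Moving a boundary along null rays [10] makes causality automatic, but the outgoing rays from a trapped surface focus in finite affine length. We know of no earlier prescription that is proved to meet all three demands in a general spacetime.

Here we move the boundary $r=R(v,x^A)$ according to

$$R_{,v}=H-k(\Theta+\delta).\tag{1.1}$$

The term $H$ is the radial velocity of an outgoing light front, $\Theta$ is the outward null expansion of the boundary, $k>0$ is a gain and $\delta\ge0$ is an offset. The equation uses only the metric and its first derivatives at the boundary. No horizon has to be found during the evolution. We prove the following.

1. For $\delta=0$ and any gain, an initially trapped boundary stays trapped and sweeps out a smooth spacelike tube. It can end only by running into a breakdown of the null coordinates.
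2. If any smooth family of trapped slices continues the initial one, then the flow lasts at least as long, provided $k$ exceeds an explicit threshold.
3. As $k\to\infty$ the flow converges to a marginally trapped surface at every positive time, even across jumps.
4. Near a uniformly stable horizon with positive surface gravity, a small offset keeps the boundary uniformly trapped and uniformly spacelike for all time, even if it is computed from an inexact metric. This includes every subextremal Kerr horizon, and the theorem also holds on Cauchy hypersurfaces.
5. Strategy (II), as originally formulated, fails for arbitrarily small distortions of the standard slicing of Schwarzschild. A special case of (1.1) is a gauge condition that repairs it.

The ingredients of (1.1) have precedents. Relaxation with speed $-\Theta$, in a fictitious time on a fixed hypersurface, is due to Tod [11]. It was used on null hypersurfaces in [3] and analyzed there, under a curvature condition, by Roesch and Scheuer [12]. Andersson and Metzger [13] used the fact that such relaxation preserves the sign of $\Theta$. Surfaces of constant expansion were studied by Schnetter [14]. The new step is to run the relaxation in physical time, relative to an outgoing light front. The time dependence of the geometry then enters only through the Raychaudhuri equation, where it has a favorable sign.

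Section II sets up the formalism. Section III proves the general results on trapping. Section IV treats long term evolution and compares the flow with the Q-boundary.

## II. CHARACTERISTIC EXCISION

### A. The null formalism

Let $v$ label the ingoing null hypersurfaces $\mathcal N_v$, let $x^A$ label their rays, which form a 2-sphere, and let $r$ be any coordinate increasing outward along the rays. The metric is

$$ds^2=2e^{2\beta}dv\,(dr-W\,dv)+g_{AB}(dx^A-U^Adv)(dx^B-U^Bdv),\tag{2.1}$$

with $-\partial_r$ future directed. We write $\gamma=\sqrt{\det g_{AB}}$, and $\nabla_A$ for the connection of the unit sphere metric $q_{AB}$. The Bondi gauge of [2] is the case $g_{AB}=r^2h_{AB}$, $\det h_{AB}=\det q_{AB}$, with $W=-V/2r$.

The matching world tube $\mathcal W$ is $r=R_{\mathcal W}(v,x^A)$. We assume that (2.1) is smooth and nondegenerate on a region

$$\mathcal D:\qquad 0\le v\le T,\quad r_c(v,x^A)<r\le R_{\mathcal W}(v,x^A),$$

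which is open at its inner edge. That edge represents a caustic or a singularity, and nothing is assumed about it. We allow $T=\infty$.

A *slice* of $\mathcal N_v$ is a smooth graph $r=R(x^A)$ in $\mathcal D$. Its outgoing null normal, normalized by $l(v)=1$, is

$$l=\partial_v+H\partial_r+b^A(\partial_A+R_{,A}\partial_r),\tag{2.2}$$

where

$$H=W-U^AR_{,A}+\tfrac12e^{2\beta}g^{AB}R_{,A}R_{,B},\qquad b^A=U^A-e^{2\beta}g^{AB}R_{,B}.\tag{2.3}$$

Its covariant form is $e^{2\beta}(dr-R_{,A}dx^A-H\,dv)$.

The metric induced on the slice is $g_{AB}(v,R,x)$, and the last term of (2.2) is tangent to the slice. The expansion along $l$ is therefore

$$\Theta[R]=(\partial_v+H\partial_r)\ln\gamma+D_Ab^A,\tag{2.4}$$

where $D_A$ is the induced connection. In Bondi gauge this becomes

$$R^2\Theta=2RH+\nabla_A\left(R^2U^A-e^{2\beta}h^{AB}R_{,B}\right),\tag{2.5}$$

with the bracket evaluated on the slice before differentiation. This agrees with [2]. For constant $R$, the right side is the quantity $Q=-V+r^2\nabla_AU^A$ that defines the Q-boundary.

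A slice is called *trapped* if $\Theta<0$ everywhere and *marginally trapped* if $\Theta\equiv0$. Equation (2.4) has the form

$$\Theta[R]=-a^{AB}(v,R,x)\nabla_A\nabla_BR+B(v,R,x,\nabla R),\tag{2.6}$$

where $a^{AB}=e^{2\beta}g^{AB}$ does not involve $\nabla R$, and $B$ is a quadratic polynomial in $\nabla R$. Its linearization at fixed $v$ is an elliptic operator

$$L\psi=-a^{AB}\nabla_A\nabla_B\psi+Y^A\nabla_A\psi+P\psi .\tag{2.7}$$

A marginally trapped slice is *strictly stable* [7] if $L\psi>0$ for some $\psi>0$.

We will also use the touching principle, which follows directly from (2.6). If $R\le S$ with equality at a point, then $\Theta[R]\ge\Theta[S]$ at that point.

### B. Motion of the boundary

For a smooth family of slices $R(v,x^A)$, define the *outflow margin*

$$\mu=R_{,v}-H .$$

Any future directed causal vector $Z$ at the tube $r=R$ satisfies

$$Z(r-R)=e^{-2\beta}g(l,Z)-\mu Z(v).\tag{2.8}$$

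Here $g(l,Z)\le0$ and $Z(v)\ge0$, and the two cannot vanish together. If $\mu>0$, every such vector points strictly into the excised region. The tube is then spacelike and no causal signal enters through it.

To find how $\Theta$ evolves, fix a time $v_0$. Let $\hat R(v,x^A)$ describe, for $v$ near $v_0$, the outgoing null hypersurface through the slice $R(v_0)$. It satisfies $\hat R_{,v}=H$, and its generators obey $\nabla_ll=\kappa l$. Differentiating $l(v)=1$ gives

$$\kappa=-l^\alpha l^\beta\nabla_\alpha\nabla_\beta v.\tag{2.9}$$

Along $\hat R$, the Raychaudhuri equation reads

$$\Theta_{,v}+b^A\Theta_{,A}=\kappa\Theta-\tfrac12\Theta^2-F,\qquad F=\sigma_{AB}\sigma^{AB}+\mathrm{Ric}(l,l),$$

where $\sigma_{AB}$ is the shear. The null energy condition implies $F\ge0$.

Since $R-\hat R=(v-v_0)\mu+O((v-v_0)^2)$, the time derivatives of $\Theta[R]$ and $\Theta[\hat R]$ differ at $v_0$ by $L\mu$. Thus every family of slices satisfies

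$$\Theta_{,v}+b^A\Theta_{,A}=\kappa\Theta-\tfrac12\Theta^2-F+L\mu .\tag{2.10}$$

For marginally trapped slices this reduces to the known horizon equation $L\mu=F$ [7,15].

The flow (1.1) is the condition $\mu=-k(\Theta+\delta)$. In terms of $\tau=kv$ it reads

$$R_{,\tau}=a^{AB}\nabla_A\nabla_BR-B-\delta+H/k.\tag{2.11}$$

This is a scalar parabolic equation on the sphere, so smooth initial data have a unique smooth solution for a short time.

The comparison principle also holds. A family with $\mu\le-k(\Theta+\delta)$ that starts on or inside a solution remains on or inside it, and likewise with both inequalities reversed. Indeed, the difference of the two graphs obeys a linear parabolic inequality.

For regularity we use a classical estimate ([16], Chap. V, Secs. 1, 3 and 4). Let $u$ be a bounded smooth solution, in a coordinate cylinder, of

$$u_{,\tau}=\partial_A\big(a^{AB}(\tau,x,u)\,\partial_Bu\big)+G(\tau,x,u,\partial u).$$

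Suppose that $a^{AB}$ is uniformly positive and bounded together with its first derivatives, and that $|G|\le C(1+|\partial u|^2)$. Then $u$ and $\partial u$ have interior Hölder bounds which depend only on these data and on $\sup|u|$. For smooth initial values the bounds extend to the initial time.

By (2.3) and (2.6), equation (2.11) has this form in each chart, uniformly for $k\ge1$ and $0\le\delta\le1$. (We fix a unit of length throughout.) Combining the estimate with the linear Schauder estimates ([16], Chap. IV) on $\tau$-intervals of unit length gives the following.

**Lemma.** *Let $R$ be a bounded solution of (1.1), with $k\ge1$ and $0\le\delta\le1$, in a region where $\beta$, $W$, $U^A$, $g_{AB}$ and $g^{AB}$ are bounded in $C^2$. Then its slices are bounded in $C^{2,\alpha}$, for some $\alpha>0$, in terms of these bounds and the $C^3$ norm of the initial slice. The bound is independent of $k$, $\delta$ and the length of the time interval. If all derivatives of the metric functions are bounded, there are similar bounds on all angular derivatives of $R$.*

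For fixed $k<1$ the same holds with constants depending on $k$.

## III. TRAPPING

Throughout this section we set $\delta=0$. We assume the null energy condition in $\mathcal D$ and, as in [2], that the cuts of $\mathcal W$ have $\Theta>0$. The initial slice $R_0$ is any trapped slice of $\mathcal N_0$.

### A. Preservation of trapping

**Theorem 1.** *For every $k>0$, the solution of (1.1) consists of trapped slices, stays strictly inside $\mathcal W$ and sweeps out a spacelike tube with $\mu>0$. Either it exists for the whole range of $v$, or it ends at a finite time $v_*$ and its graph over $[0,v_*)$ lies in no compact subset of $\mathcal D$.*

*Proof.* Substituting $\mu=-k\Theta$ in (2.10) gives

$$\Theta_{,v}+b^A\Theta_{,A}+kL\Theta-\left(\kappa-\tfrac12\Theta\right)\Theta=-F\le0 .\tag{3.1}$$

On any compact interval of existence, this is a linear parabolic inequality for $\Theta$ with bounded coefficients. The maximum principle gives, for some constant $C$,

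$$\max\Theta(v)\le e^{-Cv}\max\Theta(0)<0.$$

Hence $\mu>0$, and the tube is spacelike by (2.8). A point of contact with $\mathcal W$ would have $\Theta>0$ by the touching principle, so there is no contact.

Suppose that the graph over $[0,v_*)$ lies in a compact subset of $\mathcal D$. The Lemma bounds all angular derivatives of $R$, and the equation then bounds the time derivatives. So the solution extends smoothly to $v_*$. By the preceding argument the final slice is trapped and lies strictly inside $\mathcal W$. The solution therefore continues unless $v_*=T$. ∎

Thus the boundary cannot develop a singularity of its own. It can only run into the inner edge of $\mathcal D$. The proof does not assume that a horizon is present, let alone stable.

The theorem extends to any smooth positive gain $k(v,r,x^A)$. The change of radial coordinate $r'=\int dr/k$ preserves the form (2.1), leaves $\Theta$ unchanged and divides $\mu$ by $k$. It therefore reduces that case to $k=1$.

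This freedom has a useful consequence in Bondi gauge. From (2.5),

$$(R^2)_{,v}+\nabla_A(R^2b^A)=R^2\Theta+2R\mu=R(R-2k)\Theta.\tag{3.2}$$

The area of the boundary is thus nondecreasing whenever $k\ge r/2$. For $k=r/2$ the flow becomes the conservation law

$$(R^2)_{,v}+\nabla_A\left(R^2U^A-e^{2\beta}h^{AB}R_{,B}\right)=0 .\tag{3.3}$$

In this case the boundary moves in the direction of the dual mean curvature vector [17], which generalizes the area locking used in spherical symmetry [18].

Equation (3.3) can be read as a gauge condition. Choose the initial ray labels so that $R_0$ is a constant $r_0$, as is always possible [2,3]. Then relabel the rays at later times by transporting the labels along $\partial_v+b^A\partial_A$. By (3.3), the area element of the boundary is constant in time in the new labels, so its Bondi radius remains $r_0$. In those labels $b^A=0$, and hence $U^A=0$, on the boundary.

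Theorem 1 now says that $Q=-V<0$ on the fixed sphere $r=r_0$ for as long as the flow exists. Strategy (II) is therefore viable over that interval when the gauge is anchored at the inner boundary in this way. Section IV D shows that anchoring it at $\mathcal W$ can fail.

### B. Lifetime of the boundary

No prescription can find a trapped slice on a null hypersurface that has none. The relevant question is whether the flow survives when some other trapped boundary does.

**Theorem 2.** *Let $S(v,x^A)$, $0\le v\le T$, be a smooth family of trapped slices with $S(0)\le R_0$. If $k>0$ and*

$$k\ge\sup\frac{S_{,v}-H[S]}{|\Theta[S]|},\tag{3.4}$$

*then the flow exists for $0\le v\le T$ and satisfies $R\ge S$.*

*Proof.* Condition (3.4) says that $\mu[S]\le-k\Theta[S]$, so comparison gives $R\ge S$. The region $S\le r\le R_{\mathcal W}$ is compact over each finite time interval. This excludes the second alternative of Theorem 1. ∎

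The threshold (3.4) is finite whenever $T$ is finite. The tube swept out by $S$ need not be spacelike, and the flow makes no use of $S$.

Strategies (I) and (II) produce slices on which only $\Theta\le0$, but these are covered as well. Let $T$ be finite. Let $S(v)$ be a family with $\Theta\le0$, continuous in $v$ together with its angular derivatives. Assume that any member with $\Theta\equiv0$ is strictly stable. We claim that $S$ is a uniform limit of smooth trapped families.

At each time there is a function $\psi$ with $L\psi<0$ wherever $\Theta=0$. If $\Theta\equiv0$, take the negative of the function supplied by strict stability. Otherwise choose $C>0$ with $P+C>0$ and solve

$$(L+C)\psi=-\Theta.$$

The strong maximum principle gives $\psi>0$, so $L\psi=-C\psi<0$ on the zero set of $\Theta$.

By compactness of the sphere, the same $\psi$ works at nearby times. A partition of unity in $v$ then gives a smooth $\psi(v,x^A)$ that works at all times. For small $\epsilon>0$,

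$$\Theta[S+\epsilon\psi]=\Theta[S]+\epsilon L\psi+O(\epsilon^2)<0,$$

because the second term controls a neighborhood of the zero set and the first controls the rest. Smoothing in $v$ preserves this strict inequality, which proves the claim.

Consequently, whenever either strategy of [2] gives a continuous boundary of this kind, the flow with large gain lasts equally long, starting from an arbitrarily close initial slice.

### C. The limit of infinite gain

**Theorem 3.** *In the setting of Theorem 2, with $T$ finite, the solutions $R_k$ are nondecreasing in $k$. On every ray,*

$$\int_0^T|\Theta[R_k]|\,dv\le C/k,\tag{3.5}$$

*with $C$ independent of $k$ and of the ray. For every $v\in(0,T]$, the slices $R_k(v)$ converge in $C^\infty$ to a marginally trapped slice $R_\infty(v)$. This family is left continuous in $v$, and its only discontinuities are at most countably many outward jumps.*

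*Proof.* If $k'>k$, then $\mu[R_k]=-k\Theta[R_k]\le-k'\Theta[R_k]$. Comparison gives $R_k\le R_{k'}$. All the solutions lie in the compact region between $S$ and $\mathcal W$. By the Lemma, their monotone limit is attained in $C^\infty$ on each $\mathcal N_v$, with bounds uniform in $v$.

Completing the square in (2.3) shows that in this region

$$H\ge W-\tfrac12e^{-2\beta}g_{AB}U^AU^B\ge-C_0 .$$

Therefore

$$0<k|\Theta[R_k]|\le (R_k)_{,v}+C_0 .\tag{3.6}$$

Integration gives (3.5). By Fatou's lemma, $R_\infty(v)$ is marginally trapped for almost every $v$.

By (3.6), $R_\infty+C_0v$ is nondecreasing in $v$. It is also a supremum of continuous functions, so it is left continuous. The uniform bounds upgrade this to left continuity in $C^\infty$. Hence $\Theta[R_\infty(v)]=0$ for every $v>0$.

Finally, any discontinuity is an outward jump. It produces a jump in the monotone function $\oint(R_\infty+C_0v)\,d\Omega$, so there are at most countably many. ∎

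Strategy (I) is thus the infinite gain limit of the flow. At finite gain, each jump of the limiting horizon is replaced by a smooth spacelike transition.

## IV. LONG TERM EVOLUTION OF A BLACK HOLE

With $\delta=0$, the margins $-\Theta$ and $\mu$ can tend to zero as a black hole settles down. Moreover, a computed metric satisfies the energy condition only approximately. The offset deals with both problems.

### A. Initial data

Consider a smooth family of marginally trapped slices for $v\ge0$, which we call the horizon. Shifting $r$ by a function of $(v,x^A)$ changes neither $\mu$ nor $\Theta$, so it does not affect the flow. For the analysis we may therefore put the horizon at $r=0$. We make three assumptions.

(a) On a collar $|r|\le d$ in $\mathcal D$, the null energy condition holds, and $\beta$, $W$, $U^A$, $g_{AB}$ and $g^{AB}$ are bounded with all their derivatives.

(b) The horizon is uniformly strictly stable. That is, $L\psi=1$ has a solution $\psi(v,x^A)$ which is bounded below by a positive constant and is bounded with all its derivatives.

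(c) The surface gravity (2.9) satisfies $\kappa\ge\kappa_0>0$ on the horizon.

The horizon need not be nearly stationary. We write $F_*$ for the supremum of the flux $F$ on it, and take as initial slice

$$R_0=-2\delta\,\psi(0,x^A).\tag{4.1}$$

To represent errors, let $\tilde g$ be any smooth metric of the form (2.1) whose metric functions differ from those of $g$ by at most $\epsilon$ in $C^2$ on the collar. It need not satisfy any field equation or energy condition. Tildes denote quantities computed from $\tilde g$.

### B. Uniform margins

**Theorem 4.** *Under (a)–(c) there are positive constants $c$, $C$, $\delta_0$ and $k_0$ with the following property. If $0<\delta\le\delta_0$, $k\ge k_0$ and $\epsilon\le c\delta$, then the flow (1.1), computed with $\tilde g$ from the data (4.1), exists for all $v\ge0$. It satisfies*

$$c\delta\le-R\le C\left(\delta+\frac{F_*}{k}\right),\qquad \Theta\le-\frac\delta2,\qquad\mu\ge c\delta .\tag{4.2}$$

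*The last two inequalities hold with respect to both $g$ and $\tilde g$.*

*Proof.* We first bound the margin $\mu_H$ of the horizon itself. On the horizon, $Lu\ge0$ implies $u\ge0$. Otherwise some $u+t\psi$ with $t>0$ would have a zero minimum, where $L(u+t\psi)\le0$, contrary to $L(u+t\psi)\ge t$. Since $L\mu_H=F$ by (2.10), it follows that

$$0\le\mu_H\le m,\qquad m=F_*\sup\psi.$$

Next we construct barriers. For a small constant $s>0$, let $S_s=-s\psi$. Taylor expansion gives, uniformly in $v$,

$$\tilde\Theta[S_s]=-s+O(s^2+\epsilon),\qquad\tilde\mu[S_s]=\mu_H+O(s+\epsilon).\tag{4.3}$$

The flow equation is $E=0$, where $E=\tilde\mu/k+\tilde\Theta+\delta$. For $k\ge1$,

$$E[S_s]=\delta+\frac{\mu_H}{k}-s+O\left(s^2+\frac sk+\epsilon\right).\tag{4.4}$$

Put $s_-=\delta/2$ and $s_+=2(\delta+m/k)$. Choose $\delta_0$, $1/k_0$ and $\epsilon/\delta$ small enough that, for $s_-\le s\le s_+$, the slices $S_s$ lie well within the collar and the error terms in $\tilde\Theta[S_s]$ and $E[S_s]$ are at most $s/4$. Then

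$$E[S_{s_-}]\ge\frac{3\delta}{8}>0,\qquad E[S_{s_+}]\le-\frac{s_+}{4}<0 .$$

The initial slice is $S_{2\delta}$, which lies between these two barriers. Comparison gives

$$-s_+\psi\le R\le-s_-\psi.\tag{4.5}$$

This is the first part of (4.2). The Lemma now gives existence for all time, together with a $C^2$ bound on the slices that is independent of $v$, $k$, $\delta$ and $\tilde g$.

Interpolating between that bound and (4.5) gives $|\nabla R|\le C\sqrt{s_+}$. The quantity (2.9) depends only on the position, on $\nabla R$, and on the metric and its first derivatives. After further decreasing $\delta_0$ and $1/k_0$, we therefore have $\tilde\kappa\ge\kappa_0/2$ on the boundary. Also, the energy condition for $g$ gives

$$\tilde F\ge\widetilde{\mathrm{Ric}}(\tilde l,\tilde l)\ge\mathrm{Ric}(l,l)-C\epsilon\ge-C\epsilon .$$

The identity (2.10) holds for any metric. Apply it to $\tilde g$ and substitute $\tilde\Theta=-\delta-\tilde\mu/k$. For $\epsilon/\delta$ small, this gives

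$$\frac1k\left(\tilde\mu_{,v}+\tilde b^A\tilde\mu_{,A}-\tilde\kappa\tilde\mu\right)+\tilde L\tilde\mu=\tilde F+\tfrac12\tilde\Theta^2+\tilde\kappa\delta\ \ge\ \frac{\kappa_0\delta}{4}.\tag{4.6}$$

By the $C^2$ bounds, the coefficient $\tilde P$ in $\tilde L$ is at most some fixed $P_1>0$. Set

$$\mu_1=\delta\,\min\left(\frac14,\frac{\kappa_0}{8P_1}\right).$$

Initially $\tilde\Theta\le-3\delta/2$, so $\tilde\mu\ge k\delta/2>\mu_1$. Suppose there is a first time at which $\tilde\mu$ reaches $\mu_1$. At a point where it does, $\tilde\mu_{,v}\le0$, its angular gradient vanishes and its Hessian is nonnegative. The left side of (4.6) is then at most $P_1\mu_1\le\kappa_0\delta/8$, which is a contradiction.

Thus $\tilde\mu>\mu_1$ and $\tilde\Theta<-\delta$ for all time. Finally, the $C^2$ bound on $R$ gives

$$|\mu-\tilde\mu|+|\Theta-\tilde\Theta|\le C\epsilon.$$

Taking $c$ small enough yields (4.2) for both metrics. ∎

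The tolerance $c\delta$ does not depend on the length of the evolution. Equation (4.6) shows the mechanism: the redshift term $\kappa\delta$ continually restores the outflow margin.

### C. Cauchy implementation

The same law can be used on spacelike hypersurfaces $t=\text{const}$, with spatial coordinates $(r,x^A)$, lapse $N$ and shift $N^i$. We normalize $l(t)=1$ and set

$$H=N\,|d(r-R)|-N^i\partial_i(r-R),$$

where the differential and its norm are spatial. The causal argument following (2.8) and the derivation of (2.10) are unchanged. For $\delta=0$, the boundary therefore remains trapped and spacelike while it remains smooth.

The difference is that $a^{AB}$ in (2.6) now depends on $\nabla R$ and degenerates for steep graphs. The Lemma is no longer available, so we do not claim the general regularity and lifetime results in this setting. Those results are an advantage of matching to null hypersurfaces.

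Theorem 4 does carry over, with the bounds in (a) imposed on $N$, $1/N$, $N^i$, the spatial metric and its inverse. Only the use of the Lemma has to be replaced. For a quasilinear parabolic equation with $C^1$ coefficients, uniformly parabolic for bounded gradient, bounds on the solution and its gradient imply a Hölder bound on the gradient ([16], Chap. VI).

As long as $|\nabla R|\le1$, this estimate and the Schauder estimates give the same uniform $C^{2,\alpha}$ bound. Interpolation with (4.5) then gives $|\nabla R|\le C\sqrt{s_+}\le1/2$. By continuity the gradient never reaches 1, and the rest of the proof applies as written.

### D. Performance

We compare the flow with strategy (II) analytically, on stationary black holes.

Consider a Killing horizon with surface gravity $\kappa>0$. Suppose it is crossed by a regular ingoing foliation that is carried into itself by the horizon generator and is converging, so that $\gamma_{,r}>0$. Choose coordinates in which that generator is $\partial_v$ and the horizon is $r=0$. Then $W=U^A=0$ on the horizon, and (2.9) gives $\kappa=W_{,r}$ there. In vacuum, (a) and (c) are immediate.

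Assumption (b) is a known property of such horizons [19], and it can be checked directly. Since $\gamma_{,v}=0$, integration of (2.4) over any slice gives

$$\oint\Theta\,dA=\oint H\,(\ln\gamma)_{,r}\,dA .$$

The operator $L$ has a real principal eigenvalue $\lambda$ with a positive eigenfunction $\varphi$ [7]. Linearizing this identity at the horizon in the direction $\varphi$ gives

$$\lambda\oint\varphi\,dA=\kappa\oint\varphi\,(\ln\gamma)_{,r}\,dA>0.$$

Hence $\lambda>0$. By the maximum principle and the Fredholm alternative, $L\psi=1$ has a positive solution, which is independent of $v$.

For Kerr, take the ingoing quasi-spherical light cones of Pretorius and Israel [20]. They are invariant under rotation and are carried into one another by time translation. They approach Minkowski cones at infinity and have no caustics at positive Boyer–Lindquist radius. By the focusing theorem they converge throughout.

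Theorem 4 therefore applies at every subextremal spin, with the matching world tube at any radius outside the horizon. Taking $\tilde g$ to be a physical metric, it also covers every spacetime that stays close enough to Kerr in these coordinates, whether or not it settles down.

We now turn to the Q-boundary, with the Bondi radius normalized as in [2] to be constant on the cuts of the world tube. Write the Schwarzschild metric as

$$ds^2=-\left(1-\frac{2M}{\rho}\right)dw^2+2\,dw\,d\rho+\rho^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right).$$

Let $\mathcal W$ be the tube $\rho=\rho_0>2M$, with cuts $w=v+f(\theta)$. These are the cuts made by the Cauchy hypersurfaces of constant $w-\rho-f$.

**Theorem 5.** *There are smooth functions $f$, arbitrarily small in $C^3$, for which no $\mathcal N_v$ contains a Q-boundary, although the hypotheses of Theorem 4 hold.*

*Proof.* Let $\chi$ be a smooth cutoff function equal to 1 near zero, and put

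$$f=\frac{M}{16}\,\theta^4\,\chi(\theta/\eta).$$

Then $\|f\|_{C^3}=O(\eta)$. The ray leaving the cut at angle $\theta_0$ has angular momentum of magnitude $|J|$ per unit energy, where $J=f'(\theta_0)$. For small $\eta$ the congruence is $C^1$-close to the radial one in $M\le\rho\le\rho_0$. It is therefore converging and free of caustics there, and the argument above gives (a)–(c).

Now consider rays near the axis, where $J=M\theta_0^3/4$. On any compact range of $\rho$ in $(0,\rho_0]$, the geodesic equations give

$$\frac{d\theta}{d\rho}=-\frac{J}{\rho^2}+O(J^3),\qquad\frac{dw}{d\rho}=O(J^2).$$

Thus

$$\theta=\theta_0+\frac M4\left(\frac1\rho-\frac1{\rho_0}\right)\theta_0^3+O(\theta_0^9),\qquad w=v+O(\theta_0^4).$$

Up to an irrelevant constant factor, the Bondi radius is fixed by the ratio of the area element to its value on the cut:

$$r^2=\rho^2\,\frac{\sin\theta}{\sin\theta_0}\,\frac{\partial\theta}{\partial\theta_0}\left[1+O(\theta_0^6)\right]=\rho^2\left[1+M\left(\frac1\rho-\frac1{\rho_0}\right)\theta^2+O(\theta^4)\right].$$

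Near the axis, a slice of constant $r$ is therefore given by

$$\rho=r-\frac M2\left(1-\frac r{\rho_0}\right)\theta^2+O(\theta^4),\qquad w=v+O(\theta^4).$$

The expansion at a point depends only on the embedding to second order. At $\theta=0$ we may thus compute it as for a slice of the round cone $w=v$, where the normalizations of $l$ also agree. On that cone (2.5) reads

$$\rho^2\Theta=\rho-2M+\frac{|\nabla\rho|^2}{\rho}-\nabla^2\rho.$$

Since $\nabla^2\theta^2=4$ at the pole,

$$Q\big|_{\theta=0}=r-2M+2M\left(1-\frac r{\rho_0}\right)=r\left(1-\frac{2M}{\rho_0}\right)>0\tag{4.7}$$

for every $0<r\le\rho_0$. No slice of constant $r$ has $Q\le0$ everywhere. ∎

The failure comes from a loss of derivatives. The Bondi radius involves two derivatives of the cut, and the expansion of its level sets involves two more. A ripple with small third derivatives can therefore reverse the sign of $Q$ all the way to the singularity.

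## V. CONCLUSIONS

Equation (1.1) gives an inner boundary for excision with matching whose validity follows from the null energy condition, with no assumption of symmetry. The two strategies of [2] reappear within it. Horizon tracking is the limit of infinite gain, and the gain $k=r/2$ supplies a Bondi gauge in which a sphere of fixed radius stays trapped. Near a stable horizon, a small offset gives margins that last for all time and tolerate errors in the metric.

The results have definite limits. They do not prevent a poor choice of world tube from producing caustics outside the trapped region. The flow cannot cross a persistent untrapped barrier, so it does not by itself find the common horizon of a merger. The well-posedness of the characteristic Einstein equations and of the matching at $\mathcal W$ is a separate question [21].

Finally, these are continuum results, and no numerical test is reported. An explicit discretization would have a parabolic step restriction, like the relaxation method of [3], but only for one scalar field on the sphere.
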